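# A short proof for elastic-degenerate string matching with k mismatches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gawrychowski, Górkiewicz, Marciniak, Pissis and Pokorski showed that, for constant $k$, a pattern of length $m$ can be matched with $k$ mismatches in an elastic-degenerate string of length $n$ and size $N$ in time $O((nm^{1.5}+N)\operatorname{polylog} m)$. For $k=1$ they obtained $O(nm^{1.5}\operatorname{polylog} m+N)$. We prove both bounds with a quicksort-style recursion that needs only sorting, longest-common-prefix queries and the fast Fourier transform. It uses no string periodicity and no approximate-matching index. The same proof gives the second, stronger bound for every constant $k$.

## 1. Introduction

An *elastic-degenerate (ED) string* is a sequence $T_1,\dots,T_n$ of nonempty finite sets of strings. Its *size* $N$ is the total length of these strings, with the empty string counted as 1.

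Let $P$ be a pattern of length $m$. A *$k$-mismatch occurrence of $P$ ends at $t$* if some string within Hamming distance $k$ of $P$ either

- is a substring of a string in $T_t$, or
- equals $S_sS_{s+1}\cdots S_t$ for some $s<t$, where $S_s$ is a suffix of a string in $T_s$, $S_t$ is a prefix of a string in $T_t$, and $S_i\in T_i$ for $s<i<t$.

The problem *EDSM with $k$ mismatches* asks for all such $t$. As in [1], we use the word RAM, letters are integers polynomially bounded in the input size, and $k$ is a constant on which the $O$-notation may depend.

### Previous results

For $k=0$, successive algorithms achieved $O(nm^2+N)$ [2], $O(nm^{1.5}\sqrt{\log m}+N)$ [3], and $\tilde O(nm^{\omega-1})+O(N)$ [4], where $\omega$ is the matrix multiplication exponent. The approximate problem was introduced in [5]. It was solved in $\tilde O(nm^2+N)$ time for $k=1$ in [6], and for every constant $k$ in [7].

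The best bounds we know of are due to Gawrychowski, Górkiewicz, Marciniak, Pissis and Pokorski [1, Theorems 1.1 and 1.2 in the arXiv version]:

- **(A)** $O(nm^{1.5}\operatorname{polylog} m+N)$ time for $k=1$;
- **(B)** $O((nm^{1.5}+N)\operatorname{polylog} m)$ time for every constant $k$.

To our knowledge theirs is the only previous proof. It uses a different algorithm for each of three ranges of string lengths.

- Very short strings are handled with suffix trees and deterministic dictionaries, for $k=1$ only.
- Short strings are pruned and then stored in the $k$-errata trie of Cole, Gottlieb and Lewenstein [8].
- Long strings need the structure theorem and the algorithm of Charalampopoulos, Kociumaka and Wellnitz [9] for approximate occurrences. The proof splits the instance into length classes and windows, shows that the strings with many occurrences in a window share an approximate period, and refines the structure theorem so that they can be processed together.

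### What is new

**Theorem.** *For every constant $k\ge1$, EDSM with $k$ mismatches can be solved deterministically in time*
$$O\big(nm^{1.5}\log^{1.5k+2}m+N\big).$$

This contains (A) and (B), and removes the polylogarithmic factor on $N$ for $k\ge2$. The power of $\log m$ in the first term is not optimized. It is larger than in the analysis of [1], whose theorems leave it unspecified.

The main contribution is the proof, which replaces all three algorithms by one recursion. It rests on two observations.

1. If a pivot lies lexicographically between two strings, their first mismatch can be removed by comparing each of them with the pivot alone. What eventually remains is to subtract sets of lengths.
2. Any $B$ strings of different lengths have total length $\Omega(B^2)$. For $B$ slightly above $\sqrt m$, they pay for one FFT of size $m$.

Section 2 gives the standard dynamic program. Section 3 gives the recursion and completes the proof of (B). Section 4 runs the same recursion with more pivots to make the dependence on $N$ linear.

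**Credit.** Removing mismatches one at a time, at a logarithmic cost each, is the idea behind $k$-errata tries [8]. Bibbens, Borevitz and McCauley [10] describe those tries in terms of pivots and altered strings. Our recursion is a bare offline form of this idea, proved here from scratch. The FFT was brought to EDSM in [3], and spending one FFT on each block of nested dictionary words is an idea from the Word Break algorithm of Bringmann, Grønlund and Larsen [11]. The trade-off in Section 4 is in the spirit of Tsur's index [12]. We use no theorem from these papers.

## 2. Tools and the standard reduction

Assume $m\ge2$, as the case $m=1$ is trivial. Strings are indexed from 0, and $w[i..j)$ denotes $w[i]\cdots w[j-1]$. They are ordered lexicographically, with a proper prefix preceding its extensions. We write $\operatorname{lcp}(v,w)$ for the length of the longest common prefix. A list $Y$ of strings has $|Y|$ entries and *weight* $\|Y\|=\sum_{y\in Y}(|y|+1)$. Thus $\sum_t\|T_t\|\le2N$.

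We use three textbook facts.

- **LCP** [13, 14]. After $O(N+m)$ preprocessing, the lcp of any two substrings of the input can be found in $O(1)$ time. By jumping from mismatch to mismatch [15], we can then compute the Hamming distance of two such substrings, or learn that it exceeds $k$, in $O(1)$ time.
- **FFT** (see [16]). For $A,G\subseteq\{0,\dots,m\}$, the set $A-G=\{a-g: a\in A,\ g\in G\}$ can be computed in $O(m\log m)$ time.
- **Radix sort** [17, §3.2]. A list $Y$ of strings over $\{0,\dots,\alpha-1\}$ can be sorted in $O(\|Y\|+\alpha)$ time.

We first radix sort the input letters in $O(N+m)$ time and rename them, so that the letters of $P$ lie in $\{1,\dots,m\}$ and all other letters become 0. This preserves matches and mismatches between $P$ and the text. We reserve $m+1,\dots,m+k$ as fresh letters.

For strings $x$ and $y$, define
$$\delta(x,y)=\begin{cases}|\{i<|y| : x[i]\ne y[i]\}| & \text{if } |y|\le|x|,\\ \infty&\text{otherwise.}\end{cases}$$
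In particular, $\delta(x,y)=0$ means that $y$ is a prefix of $x$. For lists $X$ and $Y$, define
$$F_e(X,Y)=\{\,|x|-|y| \;:\; x\in X,\ y\in Y,\ \delta(x,y)\le e\,\}.$$

An *extension instance* asks for $F_e(X,Y)$, where $e\le k$, $X$ is a set of suffixes of $P$, and $Y$ is one of the sets $T_t$. Strings of $Y$ longer than $m$ contribute nothing and are discarded.

**Lemma 1** (standard; compare [1, §3]). *EDSM with $k$ mismatches reduces, in $O(nm+N)$ time, to $O(1)$ extension instances for each $T_t$.*

*Proof.* For $0\le j\le m$, let $C_t[j]$ be the least Hamming distance between $P[0..j)$ and a length-$j$ suffix of a string $S_1\cdots S_t$ with all $S_i\in T_i$. Set $C_t[j]=\infty$ if there is no such suffix or the distance exceeds $k$. Then $C_0=(0,\infty,\dots,\infty)$.

Such a suffix either lies inside $S_t$, or consists of a length-$i$ suffix of $S_1\cdots S_{t-1}$ followed by all of $S_t$. The second case contributes the value $C_{t-1}[i]+\delta(P[i..m),S_t)$, and has $m-j=(m-i)-|S_t|$.

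Put $X_c=\{P[i..m):C_{t-1}[i]=c\}$. Then $C_t[j]$ is the least value not exceeding $k$ among

- the distances between $P[0..j)$ and the length-$j$ suffixes of strings in $T_t$, and
- the sums $c+e$ with $0\le c,e\le k$ and $m-j\in F_e(X_c,T_t)$.

It is $\infty$ if there is no such value.

An occurrence ends at $t$ exactly when some $S\in T_t$ has a length-$m$ substring within distance $k$ of $P$, or has a prefix $R$ of some length $r\le m$ with
$$C_{t-1}[m-r]+\delta(P[m-r..m),R)\le k.$$
(Under the convention that an occurrence must use a letter of $T_t$, require $r\ge1$.)

Apart from the extension instances, step $t$ takes $O(m)$ time plus $O(|S|+1)$ constant-time distance computations for each $S\in T_t$. ∎

## 3. The recursion

### Removing one mismatch

Fix a string $z$, the *pivot*, and a letter $*$. For a string $w$, consider the first position $i<\min(|w|,|z|)$ with $w[i]\ne z[i]$. Define

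- $w'$ to be $w$ with $w[i]$ replaced by $z[i]$;
- $w^*$ to be $w$ with $w[i]$ replaced by $*$.

If there is no such position, let $w'=w^*=w$. Both operations preserve length, and we apply them to lists entry by entry. We say that $z$ lies *between* $x$ and $y$ if $x\le z\le y$ or $y\le z\le x$.

**Lemma 2.** *Suppose that $*$ occurs in neither $x$ nor $y$, and let*
$$D=\min\{\delta(x',y),\ \delta(x,y'),\ \delta(x^*,y^*)\}.$$

*(a) Always $\delta(x,y)\le D+1$.*

*(b) If $z$ lies between $x$ and $y$ and $\delta(x,y)=0$, then $y$ is a prefix of $z$.*

*(c) If $z$ lies between $x$ and $y$ and $0<\delta(x,y)<\infty$, then $D\le\delta(x,y)-1$.*

*Proof.* (a) The pairs $(x',y)$ and $(x,y')$ differ from $(x,y)$ in at most one letter. In $(x^*,y^*)$, a mismatch can disappear only at a position where both strings receive $*$, and there is at most one such position.

(b) The strings with prefix $y$ form an interval of the lexicographic order. It contains $x$ and $y$, and hence $z$.

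(c) Let $i$ be the first mismatch of $x$ and $y$. The strings having $x[0..i)$ as a proper prefix also form an interval. It contains $x$ and $y$, and hence $z$. So all three strings agree before position $i$, and $z[i]$ exists.

- If $z[i]=y[i]$, then $x$ first differs from $z$ at $i$, so $x'[i]=y[i]$.
- If $z[i]=x[i]$, then symmetrically $y'[i]=x[i]$.
- Otherwise both $x$ and $y$ first differ from $z$ at $i$, so $x^*[i]=y^*[i]$.

In each case the mismatch at $i$ disappears and no other position changes. ∎

### The algorithm

The algorithm marks numbers in one global bit array indexed by $0,\dots,m$. We call $e$ the *budget*. We write $X_{<z}$ and $X_{>z}$ for the entries of $X$ smaller and larger than $z$.

> **Match**$(X,Y,e)$
>
> M1. If $X$ or $Y$ is empty, return.
>
> M2. Let $z$ be a median of $X$. Call Pivot$(X,Y,z,e)$.
>
> M3. Call Match$(X_{<z},Y_{<z},e)$ and Match$(X_{>z},Y_{>z},e)$.

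> **Pivot**$(X,Y,z,e)$
>
> P1. Mark $|x|-|y|$ for all $x\in X$ and $y\in Y$ such that $y$ is a prefix of both $x$ and $z$.
>
> P2. If $e>0$, call Match$(X',Y,e-1)$, Match$(X,Y',e-1)$ and Match$(X^*,Y^*,e-1)$, using the pivot $z$ and the letter $*=m+e$.

The letter $m+e$ is introduced only when the budget drops below $e$. It is therefore absent from $X$ and $Y$ in step P2, as Lemma 2 requires.

**Lemma 3.** *Match$(X,Y,e)$ marks exactly the elements of $F_e(X,Y)$.*

*Proof.* Use induction on $e$ and, for fixed $e$, on $|X|$. The claim is clear if a list is empty.

Every mark belongs to $F_e(X,Y)$. For P1 this is immediate, and for M3 it follows by induction. For P2 it follows by induction and Lemma 2(a), since lengths are preserved.

Conversely, let $x\in X$ and $y\in Y$ satisfy $\delta(x,y)\le e$. The steps of Match guarantee the following:

> **(†)** Either $x$ and $y$ are passed together to a call of Match with budget $e$ and smaller $|X|$, or they are passed together to a call of Pivot with budget $e$ whose pivot lies between them.

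In the first case, $|x|-|y|$ is marked by induction. In the second case, if $\delta(x,y)=0$, then P1 marks it by Lemma 2(b). If $\delta(x,y)>0$, then P2 marks it by Lemma 2(c) and induction. ∎

### Running time

Every string in the recursion is a substring of the input with at most $k$ replaced letters. We store it as a pointer, a length and a list of replacements.

When two such strings are compared, the replaced positions cut the comparison into at most $2k+1$ unmodified stretches, each handled by one LCP query. Hence lcp values, lexicographic comparisons, $w'$ and $w^*$ all take $O(1)$ time. Also, $|X|\le m+1$ in every call.

**Lemma 4.** *For any integer $B\ge1$, step P1 can be performed in time*
$$O\Big(|X|\,B+(|X|+|Y|)\log m+\|Y\|\,\frac{m\log m}{B^2}\Big).$$

*Proof.* Let $L\subseteq\{0,\dots,m\}$ be the set of lengths of those $y\in Y$ that are prefixes of $z$, and let $p(x)=\operatorname{lcp}(x,z)$. Step P1 must mark
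$$\{\,|x|-\ell \;:\; x\in X,\ \ell\in L,\ \ell\le p(x)\,\}.\tag{1}$$

Sort $L$ in $O(|Y|\log m)$ time with a balanced search tree. Starting from the smallest element, cut $L$ into groups of exactly $B$ consecutive elements, with fewer than $B$ left over. For each group $G$, use one FFT to mark
$$\{\,|x| : x\in X,\ p(x)\ge\max G\,\}-G.$$
A group comes from $B$ entries of $Y$ with different lengths, and these have weight at least $1+2+\dots+B>B^2/2$. So there are at most $2\|Y\|/B^2$ groups, each costing $O(m\log m)$.

Now fix $x$, and find by binary search the number $c$ of elements of $L$ that are at most $p(x)$. The FFTs have handled the smallest $B\lfloor c/B\rfloor$ of them for this $x$. Fewer than $B$ remain, and we handle them one by one. ∎

**Proposition 5.** *An extension instance can be solved in time*
$$O\big(m^{1.5}\log^{1.5k+2}m+|Y|\log^{k+2}m+\|Y\|\big).$$

*Proof.* Follow one entry of $X$ or $Y$, together with its copies, through the recursion. Step M3 passes it to at most one call and at least halves $|X|$. So at a fixed budget it visits a chain of at most $h=O(\log m)$ calls of Match. Each of these calls hands at most three copies of it to the next lower budget. In total, the entry and its copies appear in at most
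$$\mu=\sum_{j=0}^{k}h(3h)^j=O(\log^{k+1}m)$$
calls of Match. Consequently, each of $|X|$, $|Y|$ and $\|Y\|$, summed over all calls, is at most $\mu$ times its initial value.

Sorting $X$ and forming the lists for the subcalls takes $O(|X|\log m+|Y|)$ time per call, which is within the bound of Lemma 4. Calls that return at M1 are charged to their callers. The total time is therefore
$$O\Big(\mu mB+\mu(m+|Y|)\log m+\|Y\|\,\frac{\mu m\log m}{B^2}\Big).$$
Take $B=\lceil\sqrt{\mu m\log m}\,\rceil$. ∎

Since $|Y|\le\|Y\|$, Lemma 1 and Proposition 5 solve EDSM with $k$ mismatches in time $O(nm^{1.5}\log^{1.5k+2}m+N\log^{k+2}m)$. **This proves (B).**

## 4. Linear dependence on N

Let $\alpha=\lceil m^{1/(2k+4)}\rceil\ge2$. We process the strings of $Y$ of length at least $\alpha$ and those of length less than $\alpha$ separately, and take the union of the answers.

There are at most $\|Y\|/\alpha$ strings of the first kind, and $\log^{k+2}m=O(\alpha)$. For them, the middle term in Proposition 5 is already $O(\|Y\|)$. By Lemma 1, the Theorem thus follows from the next statement.

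**Proposition 6.** *If all strings in $Y$ are shorter than $\alpha$, then $F_e(X,Y)$ can be computed in $O(m^{1.5}+\|Y\|)$ time.*

*Proof.* We use up to $\alpha$ pivots in place of the median.

In each call of Match that passes M1, sort $X$ and take every $\lceil|X|/\alpha\rceil$-th entry as a pivot. The entries of $X$ are distinct, because their lengths are. There are between 1 and $\min(\alpha,|X|)$ pivots, and they cut the lexicographic order into *gaps*, including one at each end. Each gap contains fewer than $|X|/\alpha$ entries of $X$. An entry of $Y$ equal to a pivot is assigned to one of the two adjacent gaps. Replace M2 and M3 by:

> M2′. For each pivot $z$, call Pivot$(X,Y_z,z,e)$, where $Y_z$ lists the entries of $Y$ in the two gaps adjacent to $z$.
>
> M3′. For each gap, call Match with budget $e$ on the entries of $X$ and $Y$ in that gap.

*Correctness.* If $x$ is not in the gap of $y$, then a pivot bounding that gap lies between $x$ and $y$. So (†) still holds, and the proof of Lemma 3 applies unchanged.

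*Number of appearances.* A chain of calls at a fixed budget now has length $O(\log_\alpha m)=O(1)$. A call of Match passes each entry of $Y$ to at most two calls of Pivot, and each entry of $X$ to at most $\alpha$. There are at most $k+1$ budgets. Hence, counting copies and calls of both procedures, an entry of $Y$ appears in $O(1)$ calls and an entry of $X$ in $O(\alpha^{k+1})$ calls.

*Cost of a call.* Calls that return at M1 are again charged to their callers. Every other call takes $O(\alpha|X|+\|Y\|)$ time, excluding its subcalls:

- In Pivot we have $L\subseteq\{0,\dots,\alpha-1\}$. We store $L$ as a bit array and compute (1) by trying all pairs $(x,\ell)$.
- In Match, sorting $X$ takes $O(|X|\log m)=O(\alpha|X|)$ time. To assign the entries of $Y$ to gaps, we radix sort them together with the pivots truncated to $\alpha$ letters. Truncation does not affect a comparison with a string shorter than $\alpha$. Every letter is at most $m+k$, so it can be written with a fixed number $O(1)$ of base-$\alpha$ digits. The radix sort therefore takes $O(\alpha|X|+\|Y\|)$ time.

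Summing over all calls gives $O(m\alpha^{k+2}+\|Y\|)=O(m^{1.5}+\|Y\|)$. ∎

This proves the Theorem, and in particular (A).
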